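\documentclass[11pt,a4paper]{article}
\usepackage{a4wide}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{booktabs}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{claim}{Claim}

\newcommand{\MK}{\mathcal{K}}
\newcommand{\MP}{\mathcal{P}}

\title{Extension from Arbitrary Precoloured Matchings in Multigraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle
\begin{abstract}
  \noindent
  Edwards, Gir\~ao, van den Heuvel, Kang, Puleo and Sereni conjectured that,
  in a multigraph of maximum degree~$\Delta$ and maximum multiplicity~$\mu$,
  every precoloured induced matching extends to a proper edge-colouring with
  $\Delta+\mu$ colours. They showed that for simple graphs the word
  ``induced'' cannot be removed. We prove that it can be removed whenever
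  $\mu\ge10$. The palette is optimal, and has three colours fewer than the
  one previously known to suffice. We also show that every precoloured
  matching extends within Shannon's bound $\lfloor3\Delta/2\rfloor$, except
  possibly when $\Delta\in\{5,7\}$.
\end{abstract}

\section{Introduction}

Suppose that the edges of a matching~$M$ in a multigraph~$G$ have been given
arbitrary colours from a palette $\MK=[K]=\{1,\dots,K\}$. We say that this
precolouring \emph{extends} if some proper edge-colouring of~$G$ from~$\MK$
agrees with it on~$M$. (Multigraphs are finite and loopless.) If~$M$ is
empty, then $\Delta(G)+\mu(G)$ colours are enough by Vizing's
theorem~\cite{Viz64}, where $\Delta(G)$ is the maximum degree and $\mu(G)$
the maximum multiplicity. Edwards, Gir\~ao, van den Heuvel, Kang, Puleo and
Sereni~\cite{EGHKPS18} asked which hypotheses on~$G$ and~$M$ allow this
palette to be kept in general.

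Their proposed answer was to spread out the edges of~$M$. Call~$M$ a
\emph{distance-$t$ matching} if every path joining two of its edges has
length at least~$t$. Thus distance~$1$ imposes nothing, and distance~$2$
means that~$M$ is induced.

\begin{conjecture}[Edwards et al.~\cite{EGHKPS18}]\label{conj:main}\mbox{}\\*
  In any multigraph~$G$, every distance-$2$ matching precoloured from
  $\MK=[\Delta(G)+\mu(G)]$ extends.
\end{conjecture}

\noindent
For each $\Delta\ge4$, they found a simple graph of maximum degree~$\Delta$
with a precoloured distance-$1$ matching that does not extend from
$[\Delta+1]$. Accordingly, later work on Conjecture~\ref{conj:main} has aimed
at bringing the required distance down towards~$2$. In this paper we show
that the need for any distance condition is confined to small
multiplicities.

\subsection{Main Results}

Our main result is that Vizing's bound survives the precolouring of an
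arbitrary matching, as soon as the multiplicity is at least~$10$.

\begin{theorem}\label{thm:vizing}\mbox{}\\*
  In any multigraph~$G$, every matching precoloured from
  $\MK=[\Delta(G)+\max\{\mu(G),10\}]$ extends.
\end{theorem}

\noindent
For each $\mu\ge10$ the palette is smallest possible: a complete graph of odd
order with every edge repeated~$\mu$ times needs $\Delta+\mu$ colours even
without precolouring. Table~\ref{tab:results} compares
Theorem~\ref{thm:vizing} with earlier results.

When $\mu(G)\ge10$, the theorem contains Conjecture~\ref{conj:main}. It also
contains the two further conjectures with which~\cite{EGHKPS18} closes. In
one of these only differently coloured edges of~$M$ are kept apart, and in
the other each edge of~$M$ has a list of two colours. By attaching a
precoloured pendant edge to every vertex, we obtain a statement about total
colourings as well.

\begin{corollary}\label{cor:total}\mbox{}\\*
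  If~$G$ is a multigraph with $\mu(G)\ge10$, then every proper
  vertex-colouring of~$G$ from $[\Delta(G)+\mu(G)+1]$ extends to a total
  colouring from the same palette.
\end{corollary}

\begin{table}
  \centering
  \begin{tabular}{lccl}
    \toprule
    Palette $\MK$ & Distance $t$ & Multiplicity $\mu$ & Reference\\
    \midrule
    $[\Delta+\mu]$ & 9 & all $\mu$ & Gir\~ao and Kang~\cite{GiKa19}\\
    $[\Delta+\mu]$ & 3 & $\mu\ge2$ & Cao et al.~\cite{CCJQS22}\\
    $[\Delta+\mu+3]$ & 1 & all $\mu$ & Chen, Folz and Shan~\cite{CFS26}\\
    $[\Delta+\mu]$ & 1 & $\mu\ge10$ & Theorem~\ref{thm:vizing}\\
    \bottomrule
  \end{tabular}
  \caption{Conditions under which every precoloured distance-$t$ matching
    extends.}\label{tab:results}
\end{table}

\noindent
Our second result concerns Shannon's bound
$\chi'(G)\le\lfloor\frac32\Delta(G)\rfloor$~\cite{Sha49}. It was proved
in~\cite{EGHKPS18} that every precoloured matching extends from a palette of
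$\lfloor\frac32\Delta(G)+\frac12\rfloor$ colours, and that four colours
suffice if $\Delta(G)=3$. This left a gap of one colour for every odd
$\Delta(G)\ge5$. We close the gap in all but two cases.

\begin{theorem}\label{thm:shannon}\mbox{}\\*
  In any multigraph~$G$ with $\Delta(G)\notin\{5,7\}$, every matching
  precoloured from $\MK=\bigl[\,\lfloor\frac32\Delta(G)\rfloor\,\bigr]$
  extends.
\end{theorem}

\noindent
Triangles with balanced multiplicities show that this is sharp. Neither
theorem would be an immediate consequence of the List Colouring Conjecture,
since the direct reduction of a precoloured matching to lists costs two
colours.

Both proofs start by colouring the edges outside certain dense vertex sets,
which we do in Section~\ref{sec:outside}. The dense sets are then filled in,
in Section~\ref{sec:vizing} for Theorem~\ref{thm:vizing} and in
Section~\ref{sec:shannon} for Theorem~\ref{thm:shannon}.

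\subsection{Further Background}

Berge and Fournier~\cite{BeFo91} showed that $\Delta(G)+\mu(G)$ colours
suffice when all edges of~$M$ have the same colour. For arbitrary
precolourings, Gir\~ao and Kang~\cite{GiKa19} were the first to show that a
constant distance is enough. Cao, Chen, Jing, Qi and Shan~\cite{CCJQS22}
reduced their constant from~$9$ to~$3$ for $\mu(G)\ge2$, by recolouring
inside maximal dense subgraphs. Their proof uses the Goldberg--Seymour
Conjecture, now a theorem, and so does ours.

\begin{theorem}[Chen, Jing and Zang~\cite{CJZ25}]\label{thm:gs}\mbox{}\\*
  Let~$J$ be a multigraph and $q\ge\Delta(J)+1$ an integer. If
  $2|E(J[T])|\le q(|T|-1)$ for every $T\subseteq V(J)$ of odd size at
  least~$3$, then $\chi'(J)\le q$.
\end{theorem}

\noindent
The closest earlier result is the following theorem from a recent preprint.
Applied to $G-M$, it gives the third line of Table~\ref{tab:results}.

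\begin{theorem}[Chen, Folz and Shan~{\cite[Thm.~1.5]{CFS26}}]
  \label{thm:cfs}\mbox{}\\*
  Let~$J$ be a multigraph and $K\ge\chi'(J)+3$ an integer. Suppose that each
  vertex of~$J$ forbids at most one colour of~$[K]$. Then~$J$ has a proper
  edge-colouring from~$[K]$ in which no edge has a colour forbidden at one
  of its ends.
\end{theorem}

\noindent
The idea of combining Theorems~\ref{thm:gs} and~\ref{thm:cfs} is also due to
Chen, Folz and Shan, who used it to prove that every multigraph has a total
colouring with $\Delta+\max\{4,\mu\}$ colours. In that problem the colours of
the vertices may be chosen. In ours they are prescribed, including inside
dense sets that have no colour to spare. An arbitrary colouring of the edges
leaving such a set need not extend to its interior, and much of our work
goes into controlling those edges.

\section{Colouring Outside the Dense Sets}\label{sec:outside}

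Throughout this section and the next two, $G$ has maximum degree~$\Delta$,
and the matching~$M$ is precoloured from $[K]$, where $K=\Delta+s$ for an
integer $s\ge4$. Put $H=G-M$, and let~$F_\alpha$ be the set of ends of the
edges precoloured~$\alpha$. The sets~$F_\alpha$ are disjoint. A partial
edge-colouring of~$H$ is \emph{valid} if it is proper and no edge of any
colour~$\alpha$ has an end in~$F_\alpha$. Our task is to find a valid
colouring of all of~$H$.

Call $S\subseteq V(H)$ \emph{dense} if $n=|S|$ is odd, $n\ge3$, and
$2|E(H[S])|>(K-3)(n-1)$. When a dense set~$S$ is under discussion, we write
\[x(v)=\Delta-d_{H[S]}(v)\quad(v\in S),\qquad
  X=\sum_{v\in S}x(v)=\Delta n-2|E(H[S])|.\]
The definition of a dense set gives
\begin{equation}\label{eq:X}
  X<\Delta-(s-3)(n-1).
\end{equation}

Fix a partition~$\MP$ of $V(H)$ into singletons and dense sets, with as few
parts as possible. A vertex is \emph{free} if it forms a singleton part. An
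edge of~$H$ is \emph{outer} if its ends lie in different parts.

\begin{lemma}\label{lem:outer}\mbox{}\\*
  Any set~$E'$ of outer edges has a valid colouring such that the following
  hold for every dense part~$S$ and every colour~$\alpha$.
  \begin{itemize}
  \item[\textup{(a)}] The edges of~$E'$ with an end in $S\cap F_\alpha$ have
    distinct colours.
  \item[\textup{(b)}] If~$t_\beta$ is the number of edges of colour~$\beta$
    with an end in~$S$, then
    \[2\sum_\beta\lfloor t_\beta/2\rfloor\le3\bigl(|S\setminus F_\alpha|+1\bigr).\]
  \end{itemize}
\end{lemma}

\begin{proof}
  Put $q=K-3\ge\Delta+1$. Let~$J$ be the multigraph with edge set~$E'$
  obtained by shrinking each part to a vertex. By~\eqref{eq:X} we have
  $\Delta(J)\le\Delta$. Suppose that an odd number $m\ge3$ of parts
  $S_1,\dots,S_m$ span more than $q(m-1)/2$ edges of~$J$. Their union has
  odd size, and twice the number of edges of~$H$ that it spans exceeds
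  \[q(m-1)+\sum_{i=1}^m q(|S_i|-1)=q\Bigl(\sum_{i=1}^m|S_i|-1\Bigr).\]
  So the union is dense, contrary to the choice of~$\MP$. By
  Theorem~\ref{thm:gs}, $J$ has a proper edge-colouring~$\psi$ from~$[q]$.

  Divide each dense part~$S$ into \emph{groups}: the non-empty sets
  $S\cap F_\alpha$, the set $S\setminus V(M)$ if it is non-empty, and, if
  necessary, one empty group to make the number~$r$ of groups odd. Then
  $r-1\le|S\setminus F_\alpha|+1$ for every~$\alpha$. In~$J$, replace the
  vertex~$S$ by~$r$ vertices, one for each group, attaching each edge to the
  group that contains its end in~$H$. For each $i\in[q]$, at most one edge
  at these~$r$ vertices has colour~$i$ under~$\psi$. So we can add a
  matching of $(r-1)/2$ new edges on them, all of colour~$i$, keeping the
  colouring proper. Doing this for all~$i$ and all~$S$ produces a
  multigraph~$J^*$ with $\chi'(J^*)\le K-3$.

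  Let each free vertex in~$F_\alpha$, and each non-empty group
  $S\cap F_\alpha$, forbid the colour~$\alpha$. Apply Theorem~\ref{thm:cfs}
  to~$J^*$. The resulting colouring of~$E'$ is valid in~$H$ and
  satisfies~(a). Among the $q(r-1)/2$ new edges belonging to~$S$, at most
  \[\Bigl\lfloor\frac{r-t_\beta}{2}\Bigr\rfloor
    =\frac{r-1}{2}-\Bigl\lfloor\frac{t_\beta}{2}\Bigr\rfloor\]
  have colour~$\beta$. Summing over the $q+3$ colours yields
  $2\sum_\beta\lfloor t_\beta/2\rfloor\le3(r-1)$, and~(b) follows.
\end{proof}

\noindent
Given a valid colouring of some outer edges, say that~$\alpha$ is
\emph{blocked} at~$v$ if $v\in F_\alpha$ or~$v$ is incident with an edge
coloured~$\alpha$. Let $b(v)$ be the number of colours blocked at~$v$. Then
$b(v)\le\Delta$, so at least~$s$ colours are not blocked at~$v$. For a dense
part~$S$, let~$B_\alpha$ be the set of vertices of~$S$ at which~$\alpha$ is
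blocked, and put $U_\alpha=S\setminus B_\alpha$. We always have
\begin{equation}\label{eq:blocked}
  b(v)\le x(v)\quad(v\in S),\qquad\text{and hence}\qquad
  \sum_\alpha|B_\alpha|\le X.
\end{equation}
Once all outer edges are coloured, the dense parts can be treated
independently. For each of them we need a proper edge-colouring of $H[S]$ in
which every edge of colour~$\alpha$ has both ends in~$U_\alpha$. We call this
a \emph{completion} of~$S$.

\section{An Extension of Vizing's Theorem}\label{sec:vizing}

In this section $s=\max\{\mu(G),10\}$. For a dense part~$S$, put
\[g=s(n-1)-\Delta=sn-K.\]
Since $(K-3)(n-1)<2|E(H[S])|\le sn(n-1)$, we have $sn>K-3$. Together
with~\eqref{eq:X}, this gives
\begin{equation}\label{eq:g}
  g\ge-2\qquad\text{and}\qquad g+X\le3n-4.
\end{equation}
Define the \emph{shortfall} of~$v$ in a spanning subgraph~$J$ of $H[S]$ to be
$s(n-1)-d_J(v)$. This is the sum over $w\in S\setminus\{v\}$ of the
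non-negative amounts by which the multiplicity of~$vw$ in~$J$ falls below~$s$.
The shortfall of~$v$ in $H[S]$ is $g+x(v)$.

By~\eqref{eq:g}, all shortfalls in $H[S]$ are small. We can therefore hope to
give each blocked colour~$\alpha$ a matching that covers all but at most one
vertex of~$U_\alpha$, and to finish by Theorem~\ref{thm:gs}. This can fail
when~$U_\alpha$ is small. Put
\[W=\tfrac19(2n+g-4),\]
and call a colour~$\alpha$ \emph{wide} (at~$S$) if $|U_\alpha|\le W$.
By~\eqref{eq:g},
\begin{equation}\label{eq:W}
  W\ge0\qquad\text{and}\qquad X\le5n-8-9W.
\end{equation}
The room available to absorb such a failure is measured by the
\emph{surplus}
\[\sigma=X-2\sum_\alpha\bigl\lfloor|B_\alpha|/2\bigr\rfloor
  =\Bigl(X-\sum_\alpha|B_\alpha|\Bigr)
  +\bigl|\{\,\alpha: |B_\alpha|\text{ is odd}\,\}\bigr|,\]
which is non-negative by~\eqref{eq:blocked}. Theorem~\ref{thm:vizing} is an
immediate consequence of the next two lemmas.

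\begin{lemma}\label{lem:prepare}\mbox{}\\*
  There is a valid colouring of all outer edges such that every dense
  part~$S$ has the following properties.
  \begin{itemize}
  \item[\textup{(i)}] $g+\sigma\ge-1$.
  \item[\textup{(ii)}] At most one colour is wide. If~$\alpha$ is wide and
    $u,w$ are distinct vertices of~$U_\alpha$, then
    \[\sigma\ge x(u)+x(w)-5|U_\alpha|-6.\]
  \end{itemize}
\end{lemma}

\begin{lemma}\label{lem:complete}\mbox{}\\*
  Given a valid colouring of all outer edges, every dense part
  satisfying~\textup{(i)} and~\textup{(ii)} has a completion.
\end{lemma}

\subsection{Proof of Lemma~\ref{lem:prepare}}

Let~$E'$ consist of the edges of~$H$ with at least one free end, and colour
it using Lemma~\ref{lem:outer}. We call this the \emph{initial} colouring.
The following holds for it and for all later colourings.

\begin{claim}\label{cl:wide}
  \ At each dense part, at most four colours~$\beta$ satisfy
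  $|U_\beta|\le W+1$. If some colour is wide, then $W\le n/2-1$.
\end{claim}

\begin{proof}
  Five such colours would give $X\ge5(n-W-1)$ by~\eqref{eq:blocked}, which
  contradicts~\eqref{eq:W}. A wide colour gives $n-W\le X\le5n-8-9W$, and
  this rearranges to $W\le n/2-1$.
\end{proof}

\noindent
Call a vertex~$v$ of a dense part~$S$ \emph{light} if $x(v)\le7$. To
\emph{move} an edge $vw\in E'$, where $v\in S$ and~$w$ is free, is to recolour
it with a colour~$\beta$ that is blocked at neither end and satisfies
$|U_\beta|>W+1$. A move keeps the colouring valid and creates no wide colour.
It changes nothing at any other dense part. We perform Steps~1 and~2 at each
dense part in turn, and then Step~3.

\medskip\noindent
\textbf{Step 1.} \ \emph{As long as some edge~$vw$ at a light vertex $v\in S$
has a wide colour, move it.}

Such a move is possible. At least ten colours are not blocked at~$w$, and the
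present colour of~$vw$ is not one of them. Apart from that colour, at most six
are blocked at~$v$, and at most three satisfy $|U_\beta|\le W+1$. Each move
reduces the number of edges at~$S$ with a wide colour, so the step
terminates.

\medskip\noindent
\textbf{Step 2.} \ \emph{If now $g=-2$ and $\sigma=0$, move one more edge, as
follows.}

In this case every~$|B_\beta|$ is even, and $b(v)=x(v)$ for all $v\in S$.
Shortfalls are non-negative, so $x(v)\ge2$ for all~$v$. Since $X\le3n-2$,
some~$v$ has $b(v)=x(v)=2$. This vertex is incident with an edge of~$E'$,
which can be moved because $10>1+4$. Afterwards $\sigma=2$. So in all
cases~(i) holds after Step~2.

\medskip\noindent
\textbf{Step 3.} \ \emph{One at a time, give each edge between two dense parts
a colour that is blocked nowhere in either part.}

By~\eqref{eq:g}, every dense part satisfies $2X\le6n-8-2g<sn-g=K$. Hence fewer
than half of the colours are blocked in it, and a suitable colour exists. At
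each of the two parts the chosen colour~$\beta$ then has $|B_\beta|=1$. So the
surplus does not change, and~$\beta$ is not wide by Claim~\ref{cl:wide}.

\medskip
All outer edges are now validly coloured, and~(i) holds. To prove~(ii),
suppose that~$\alpha$ is wide at~$S$ in the final colouring. As no colour ever
becomes wide, $\alpha$ was wide throughout. In the final colouring put
\[\eta=|B_\alpha\setminus F_\alpha|\qquad\text{and}\qquad
  y=|S\setminus F_\alpha|=|U_\alpha|+\eta.\]

\begin{claim}\label{cl:unique}
  \ No colour other than~$\alpha$ was ever wide at~$S$.
\end{claim}

\begin{proof}
  By Step~1, no vertex of $B_\alpha\setminus F_\alpha$ is light. Thus
  $X\ge|B_\alpha|+7\eta\ge n-W+7\eta$, and~\eqref{eq:W} gives
  $7\eta\le4n-8-8W$. Using Claim~\ref{cl:wide}, we obtain
  \[y+1+W\le2W+1+\eta\le\tfrac17(4n+6W-1)\le n-1.\]
  Let $\beta\ne\alpha$. By Lemma~\ref{lem:outer}(a), the colour~$\beta$ was
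  initially blocked at no more than one vertex of $S\cap F_\alpha$. Hence
  initially $|B_\beta|\le y+1<n-W$. So~$\beta$ was not wide then, nor at any
  later time.
\end{proof}

\noindent
Let~$t$ be the number of edges of~$E'$ at~$S$, and put $f=|S\cap V(M)|$. Until
Step~3 we have $\sum_\beta|B_\beta|=f+t$. By Lemma~\ref{lem:outer}(b), at
least $t-3(y+1)$ colours~$\beta$ have~$t_\beta$ odd in the initial colouring.
Discard~$\alpha$, together with the at most~$y$ other colours for
which~$F_\beta$ meets~$S$. Each remaining colour has $|B_\beta|=t_\beta$. So
initially at least $t-4(y+1)$ colours other than~$\alpha$ have~$|B_\beta|$
odd.

By Claim~\ref{cl:unique}, Step~1 moves only edges of colour~$\alpha$ at~$S$.
There are at most~$y$ of these, and each move changes the parity
of~$|B_\beta|$ for just one colour other than~$\alpha$. Steps~2 and~3 do not
decrease~$\sigma$. In the final colouring, therefore,
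\[\sigma\ge(X-f-t)+(t-5y-4)=X-f-5y-4.\]
Every $v\in S\cap V(M)$ has $x(v)\ge1$, and the~$\eta$ vertices of
$B_\alpha\setminus F_\alpha$ have $x(v)\ge8$. So for distinct
$u,w\in U_\alpha$ we have $X-f\ge x(u)+x(w)-2+7\eta$. Substituting this and
$y=|U_\alpha|+\eta$ proves~(ii).\hfill$\Box$

\subsection{Proof of Lemma~\ref{lem:complete}}

Rename the colours so that $B_1,\dots,B_p$ are the non-empty sets~$B_\alpha$,
with $|B_1|\ge\dots\ge|B_p|$. Then $p\le X\le3n-2$, and by~(ii) only colour~$1$
can be wide. Put $H_0=H[S]$. For $j=1,\dots,p$ in turn, we shall choose a
matching~$N_j$ in $H_{j-1}[U_j]$, give it colour~$j$, and set
$H_j=H_{j-1}-N_j$. We say that~$N_j$ \emph{skips} the vertices of~$U_j$ that
it does not cover.

Whatever matchings are chosen, shortfalls stay small. If~$N_j$ covers~$v$,
then~$j$ is blocked at some vertex other than~$v$, and by~\eqref{eq:blocked}
there are at most $X-x(v)$ such colours. Hence
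\begin{equation}\label{eq:short}
  \text{every shortfall in every~$H_j$ is at most }g+X\le3n-4.
\end{equation}

\begin{claim}\label{cl:match}
  \ Let $U\subseteq U_j$. Suppose that a maximum matching of $H_{j-1}[U]$
  leaves $h\ge2$ vertices of~$U$ uncovered, among them~$u$ and~$w$.
  Let~$\Sigma$ be the sum of the shortfalls of~$u$ and~$w$ in~$H_{j-1}$. Then
  $\Sigma\ge10(|U|+h-2)$. Moreover, if $|B_j|\ge2$, then
  $\Sigma\le2g+X-|B_j|$.
\end{claim}

\begin{proof}
  By maximality, neither~$u$ nor~$w$ has an uncovered neighbour in~$U$.
  Also, of the four pairs formed by~$u$ or~$w$ and an end of a given matching
  edge, at most two are adjacent. So the numbers of neighbours of~$u$ and~$w$
  in~$U$ sum to at most $|U|-h$, and the numbers of their non-neighbours sum
  to at least $|U|+h-2$. Each non-neighbour contributes $s\ge10$ to the
  shortfall, which proves the lower bound.

  If $|B_j|\ge2$, then for $i<j$ we have $|B_i|\ge2$, and so
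  $|\{u,w\}\setminus B_i|\le|B_i\setminus\{u,w\}|$. Therefore
  \[\Sigma\le2g+x(u)+x(w)+\sum_{i<j}|B_i\setminus\{u,w\}|\le2g+X-|B_j|,\]
  where the last step uses~\eqref{eq:blocked} and $u,w\notin B_j$.
\end{proof}

\begin{claim}\label{cl:choose}
  \ The matchings can be chosen so that each~$N_j$ is a maximum matching of
  $H_{j-1}[U_j]$, each~$N_j$ skips at most one vertex unless~$j$ is wide, and
  no vertex is skipped more than nine times.
\end{claim}

\begin{proof}
  Suppose first that a maximum matching of $H_{j-1}[U_j]$ skips at least two
  vertices. If $|B_j|=1$, then Claim~\ref{cl:match} and~\eqref{eq:short} give
  $10(n-1)\le6n-8$, which is false. So $|B_j|\ge2$, and Claim~\ref{cl:match}
  and~\eqref{eq:g} give
  \[10|U_j|\le2g+X-|B_j|\le g+2n-4+|U_j|.\]
  That is, $j$ is wide. Thus the second requirement follows from the first.

  If $j\le9$ or~$|U_j|$ is even, let~$N_j$ be any maximum matching. When
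  $j\ge10$, such a matching skips no vertex.

  Now let $j\ge10$ and let~$|U_j|$ be odd. Then~$|B_j|$ is even, so
  $|B_j|\ge2$. Also $10|B_j|\le X<3n$, so $|U_j|>7n/10$. The earlier matchings
  have made fewer than~$4n$ skips in total, namely at most~$n$ by~$N_1$ and at
  most one by each of the others. Hence some $v\in U_j$ has been skipped at
  most five times. If $H_{j-1}[U_j\setminus\{v\}]$ had no perfect matching,
  then Claim~\ref{cl:match} and~\eqref{eq:g} would give
  \[10(n-1-|B_j|)\le2g+X-|B_j|\le6n-8-X-|B_j|.\]
  This says that $4n-2\le9|B_j|-X$, whereas the right-hand side is negative.
  So there is such a perfect matching, and we take it as~$N_j$. After the first
  nine matchings, then, a vertex is only ever skipped if it has so far been
  skipped at most five times. The third requirement follows.
\end{proof}

\noindent
Fix matchings as in Claim~\ref{cl:choose}, and put $q=K-p$. The~$q$ colours
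not yet used are blocked nowhere in~$S$. So it remains to check that~$H_p$
and~$q$ satisfy the hypotheses of Theorem~\ref{thm:gs}.

A vertex~$v$ that is skipped $k\le9$ times is covered by $p-b(v)-k$ of the
matchings. Hence
\[q-d_{H_p}(v)=s+x(v)-b(v)-k\ge1,\]
and $q\ge\Delta(H_p)+1$.

\begin{claim}\label{cl:whole}
  \ $2|E(H_p)|\le q(n-1)$.
\end{claim}

\begin{proof}
  Let~$h$ be the number of vertices skipped by~$N_1$, with $h=0$ if $p=0$. For
  $j\ge2$ we have
  \[|N_j|=\bigl\lfloor|U_j|/2\bigr\rfloor
    =\tfrac12(n-1)-\bigl\lfloor|B_j|/2\bigr\rfloor,\]
  while $|N_1|$ is less than the corresponding quantity by
  $\lfloor h/2\rfloor$. Using $2|E(H_0)|=\Delta n-X$ and $K(n-1)=\Delta n+g$,
  we find that
  \[q(n-1)-2|E(H_p)|=g+\sigma-2\lfloor h/2\rfloor.\]
  The left-hand side is even, so it suffices to show that the right-hand side
  is at least~$-1$. For $h\le1$ this is~(i).

  Suppose that $h\ge2$. We show that $g+\sigma\ge h-1$. Since $\sigma\ge0$, we
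  may assume that $g\le h-2$. Colour~$1$ is wide by Claim~\ref{cl:choose}.
  Let~$u$ and~$w$ be two vertices skipped by~$N_1$. By Claim~\ref{cl:match},
  \[2g+x(u)+x(w)\ge10(|U_1|+h-2).\]
  Now~(ii) and $|U_1|\ge2$ give
  \[g+\sigma\ge5|U_1|+10(h-2)-g-6\ge4+9(h-2)\ge h-1.\qedhere\]
\end{proof}

\noindent
Finally, let $T\subsetneq S$ have odd size $m\ge3$. If $sm\le q$, then
$2|E(H_p[T])|\le sm(m-1)\le q(m-1)$. Suppose instead that $sm>q$. For
$v\in S\setminus T$, let $d(v,T)$ count the edges of~$H_p$ from~$v$ to~$T$.
By~\eqref{eq:short},
\[d_{H_p}(v)+d(v,T)\ge s(n-1)+sm-2(3n-4)\ge sm>q.\]
Summing the left-hand side over $v\in S\setminus T$ counts exactly twice each
edge of~$H_p$ that meets $S\setminus T$. With Claim~\ref{cl:whole}, this yields
\[2|E(H_p[T])|\le q(n-1)-q(n-m)=q(m-1).\]
Thus Theorem~\ref{thm:gs} applies, and~$S$ has a completion.\hfill$\Box$

\section{An Extension of Shannon's Theorem}\label{sec:shannon}

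\begin{proof}[Proof of Theorem~\ref{thm:shannon}]
  The case $\Delta=1$ is trivial. The cases in which~$\Delta$ is even or
  equal to~$3$ are the results of~\cite{EGHKPS18} quoted before the theorem.
  So let $\Delta=2s+1$ with $s\ge4$. Then
  $K=\Delta+s=\lfloor\frac32\Delta\rfloor$. Colour all outer edges validly by
  Lemma~\ref{lem:outer}, and let~$S$ be a dense part. Note that
  $X=\Delta n-2|E(H[S])|$ is odd.

  \medskip\noindent
  \textbf{Case 1.} \ Suppose that $n=3$, so that $X\le5$ by~\eqref{eq:X}. Any
  two edges of $H[S]$ are adjacent. A completion is therefore a system of
  distinct representatives for the sets of colours available to the edges,
  and we check Hall's condition for a non-empty set~$A$ of edges.

  Suppose that all edges of~$A$ are parallel, with ends $u,v$ such that
  $b(v)\le b(u)$. Then $b(v)\le2$, so at least $K-b(u)-2$ colours are
  available to~$A$. The same bound holds if~$A$ uses exactly two sides of the
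  triangle, meeting at~$u$, since at most two colours are blocked at both of
  the other vertices. In either situation
  $|A|\le\Delta-b(u)\le K-b(u)-2$.

  If~$A$ uses all three sides, then a colour is available unless it is
  blocked at two or more vertices. There are at most $(X-1)/2$ such colours,
  and
  \[|A|\le\tfrac12(3\Delta-X)=K-\tfrac12(X-1).\]

  \medskip\noindent
  \textbf{Case 2.} \ Suppose that $n\ge5$. By~\eqref{eq:X} we have $X<13-2s$,
  so $X\le3$.

  First assume that $|B_\alpha|\le1$ for all~$\alpha$. Add a new vertex to
  $H[S]$ and join it to each $v\in S$ by $b(v)$ edges. The maximum degree is
  still at most~$\Delta$, so Shannon's theorem gives a proper edge-colouring
  from~$[K]$. The new edges have distinct colours. We can thus permute the
  palette so that the new edges at each~$v$ carry the colours blocked at~$v$.
  This gives a completion.

  Otherwise some~$\alpha$ has $|B_\alpha|\ge2$. Then $X=3$, and~\eqref{eq:X}
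  forces $s=4$ and $n=5$. So $\Delta=9$, $K=13$, and $H[S]$ has~$21$ edges. A
  set of three vertices spans at most~$13$ edges. Suppose that some
  such~$T\subset S$ spans exactly~$13$. Any two of its vertices are joined by
  at least four edges, and at most one edge of~$G$ meets~$T$ without belonging
  to $H[T]$. Hence~$T$ is unique and $|T\cap B_\alpha|\le1$. In this event,
  give colour~$\alpha$ to one edge of $H[T\setminus B_\alpha]$.

  Whether or not~$T$ exists, the uncoloured edges of $H[S]$ can now be
  properly coloured with the twelve colours other than~$\alpha$, by
  Theorem~\ref{thm:gs}. At most one of these colours is blocked in~$S$, and
  then at only one vertex~$v$. Since~$v$ misses one of the twelve colours, a
  permutation of them gives a completion.
\end{proof}

\section{Conclusion}

Theorem~\ref{thm:vizing} does not reach Vizing's bound when $\mu(G)\le9$. In
particular, it does not settle Conjecture~\ref{conj:main} for simple graphs.
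We expect that the examples of Edwards et al.\ have no analogue once parallel
edges are present.

\begin{conjecture}\label{conj:two}\mbox{}\\*
  In any multigraph~$G$ with $\mu(G)\ge2$, every matching precoloured from
  $\MK=[\Delta(G)+\mu(G)]$ extends.
\end{conjecture}

\noindent
Lemma~\ref{lem:outer} needs only $s\ge4$, so for $4\le\mu(G)\le9$ what is
missing is a way to complete dense sets that may be far from complete
multigraphs. The case $\mu(G)=2$ has a further consequence. Take a simple
graph of maximum degree~$\Delta$, attach a pendant edge to every vertex, and
add a disjoint pair of parallel edges. Applied to the result,
Conjecture~\ref{conj:two} would give a total colouring of the original graph
with $\Delta+3$ colours, whereas the bound proved in~\cite{CFS26} for
unrestricted~$\Delta$ is $\Delta+4$.

It would also be good to know whether Theorem~\ref{thm:shannon} holds for
$\Delta(G)\in\{5,7\}$. For these two degrees $s\le3$, and
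Theorem~\ref{thm:gs} no longer leaves three colours to spare.

\end{document}
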